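\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[A short proof of bulk universality for $\beta=1$ and $4$]
{A short proof of bulk universality for orthogonal and symplectic ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
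We give a short proof of the theorem of Deift and Gioev on the bulk scaling limit of the matrix kernels of orthogonal ($\beta=1$) and symplectic ($\beta=4$) ensembles with a polynomial potential. The result is Theorem~\ref{main} below. It holds uniformly in the bulk, with error $O(N^{-1})$ in every entry for $\beta=1$ and $O(N^{-1/2})$ in every entry for $\beta=4$.

The difference between the Tracy--Widom kernel and the Christoffel--Darboux kernel is governed by a banded linear system on a half-line, which has the same form for both values of $\beta$. A positivity argument controls the solution up to one unknown number. The null vector of a skew symmetric matrix of odd size then determines that number. The only asymptotic input is the part of the $\beta=2$ theory that concerns the bulk and the leading order of the recurrence coefficients. No determinant or partition function has to be estimated.
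\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Fix a real polynomial
\[
 V(x)=\kappa x^{2m}+\cdots,\qquad \kappa>0,\quad m\ge1,
\]
and let $N$ be even. We consider $N\times N$ random matrices $H$ with density proportional to $e^{-\frac12\tr V(H)}$, where $H$ is real symmetric ($\beta=1$) or Hermitian self-dual ($\beta=4$). In the first case there are $N$ eigenvalues, and in the second $N/2$ double ones. Their joint densities are proportional to
\[
 \prod_{j<k}|x_j-x_k|\prod_{j=1}^{N}e^{-V(x_j)/2}
 \qquad\text{and}\qquad
 \prod_{j<k}|x_j-x_k|^4\prod_{j=1}^{N/2}e^{-V(x_j)},
\]
respectively (see \cite{M}).

Let $p_k(x)=\gamma_kx^k+\cdots$, $\gamma_k>0$, be the orthonormal polynomials for $e^{-V(x)}dx$. Put $\phi_k\equiv p_ke^{-V/2}$, and $\phi_k\equiv0$ for $k<0$. These functions satisfy a recurrence
\begin{equation}\label{rec}
 x\phi_k=b_k\phi_{k+1}+a_k\phi_k+b_{k-1}\phi_{k-1}.
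\end{equation}
The unitary ensemble ($\beta=2$) with weight $e^{-V}$ is described by the Christoffel--Darboux kernel
\begin{equation}\label{CD}
 K_N(x,y)\equiv\sum_{k=0}^{N-1}\phi_k(x)\phi_k(y)
 =b_{N-1}\frac{\phi_N(x)\phi_{N-1}(y)-\phi_{N-1}(x)\phi_N(y)}{x-y}.
\end{equation}
By the work of Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ}, its bulk scaling limit is $K_\infty(\xi-\eta)$, where $K_\infty(t)\equiv\sin(\pi t)/(\pi t)$.

For $\beta=1,4$ we use the formulae of Tracy and Widom \cite{TW}. Write $(f,g)\equiv\int_\R fg\,dx$ and $(\eps f)(x)\equiv\frac12\int_\R\sgn(x-y)f(y)\,dy$. Define a skew symmetric matrix $M=(M_{kl})_{0\le k,l<N}$ by
\[
 M_{kl}\equiv(\phi_k,\eps\phi_l)\quad(\beta=1),\qquad
 M_{kl}\equiv(\phi_k,\phi_l')\quad(\beta=4).
\]
It is invertible (for large $N$ this also follows from Theorem~\ref{stab}). With $\mu\equiv M^{-1}$, set
\begin{equation}\label{S}
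 S(x,y)\equiv
 \begin{cases}
 S_{N,1}(x,y)=-\sum_{k,l<N}\phi_k(x)\,\mu_{kl}\,(\eps\phi_l)(y),&\beta=1,\\[1mm]
 S_{N/2,4}(x,y)=\sum_{k,l<N}\phi_k'(x)\,\mu_{kl}\,\phi_l(y),&\beta=4.
 \end{cases}
\end{equation}
The matrix kernels of the two ensembles are
\begin{equation}\label{K14}
\begin{aligned}
 K_{N,1}(x,y)&=\begin{pmatrix}S(x,y)&-\partial_yS(x,y)\\
 (\eps S)(x,y)-\frac12\sgn(x-y)&S(y,x)\end{pmatrix},\\
 K_{N/2,4}(x,y)&=\frac12\begin{pmatrix}S(x,y)&-\partial_yS(x,y)\\
 (\eps S)(x,y)&S(y,x)\end{pmatrix},
\end{aligned}
\end{equation}
where $\eps$ acts on the first variable. If $K$ is either of them, the $l$-point correlation function is
\begin{equation}\label{pf}
 R_l(x_1,\dots,x_l)=\Pf\big(K(x_j,x_k)J\big)_{j,k=1}^l,\qquad
 J\equiv\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
In particular the mean density of distinct eigenvalues at a point $r$ equals
\[
 \lambda_{N,1}^2\equiv S_{N,1}(r,r),\qquad
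 \lambda_{N,4}^2\equiv\tfrac12S_{N/2,4}(r,r).
\]
The Pfaffians \eqref{pf} do not change when $K$ is replaced by
\[
 K^{(\lambda)}\equiv\diag(\lambda^{-1},\lambda)\,K\,\diag(\lambda,\lambda^{-1}).
\]

The limiting kernels will be
\begin{align*}
 K^{(1)}(\xi,\eta)&\equiv\begin{pmatrix}
 K_\infty(\xi-\eta)&\partial_\xi K_\infty(\xi-\eta)\\[1mm]
 \int_0^{\xi-\eta}K_\infty(t)\,dt-\frac12\sgn(\xi-\eta)&K_\infty(\eta-\xi)\end{pmatrix},\\
 K^{(4)}(\xi,\eta)&\equiv\begin{pmatrix}
 K_\infty(2(\xi-\eta))&\partial_\xi\big(K_\infty(2(\xi-\eta))\big)\\[1mm]
 \int_0^{\xi-\eta}K_\infty(2t)\,dt&K_\infty(2(\eta-\xi))\end{pmatrix}.
\end{align*}
To leading order the spectrum ends at $\pm c_*N^{1/(2m)}$, where $c_*^{2m}=\frac{(2m)!!}{m\kappa\,(2m-1)!!}$. By the bulk we mean an interval
\[
 I_\delta\equiv\{x:\ |x|\le(1-\delta)c_*N^{1/(2m)}\},\qquad 0<\delta<1.
\]
Finally, put
\[
 \omega_N\equiv N^{-1}\quad(\beta=1),\qquad \omega_N\equiv N^{-1/2}\quad(\beta=4).
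\]

\begin{theorem}\label{main}
Fix $0<\delta<1$ and $L>0$. As $N\to\infty$ through even integers,
\begin{equation}\label{univ}
\begin{aligned}
 \frac1{\lambda_{N,1}^2}K_{N,1}^{(\lambda_{N,1})}
 \Big(r+\frac\xi{\lambda_{N,1}^2},r+\frac\eta{\lambda_{N,1}^2}\Big)
 &=K^{(1)}(\xi,\eta)+O(N^{-1}),\\
 \frac1{\lambda_{N,4}^2}K_{N/2,4}^{(\lambda_{N,4})}
 \Big(r+\frac\xi{\lambda_{N,4}^2},r+\frac\eta{\lambda_{N,4}^2}\Big)
 &=K^{(4)}(\xi,\eta)+O(N^{-1/2}),
\end{aligned}
\end{equation}
entrywise and uniformly for $r\in I_\delta$ and $|\xi|,|\eta|\le L$.
\end{theorem}

\begin{remark}
This contains the main theorem of Deift and Gioev \cite[Theorem~1.1]{DG}. There $r$ is bounded, or $o(N^{1/(2m)})$, and for both values of $\beta$ the error is $O(N^{-1/4})$ in the $21$ entry and $O(N^{-1/2})$ in the other three. Better bounds for the $21$ entry are known for related ensembles, see \cite{DGKV,KS}.
\end{remark}

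\begin{corollary}\label{cor}
Let $\beta=1$ or $4$ and $\lambda=\lambda_{N,\beta}$. Uniformly for $r\in I_\delta$ and bounded $\xi_1,\dots,\xi_l$,
\[
 \lambda^{-2l}R_l\Big(r+\frac{\xi_1}{\lambda^2},\dots,r+\frac{\xi_l}{\lambda^2}\Big)
 =\Pf\big(K^{(\beta)}(\xi_j,\xi_k)J\big)_{j,k=1}^l+O(\omega_N).
\]
For fixed $L>0$, the probability that $(r-L/\lambda^2,r+L/\lambda^2)$ contains no eigenvalue converges to the $V$-independent number
\[
 1+\sum_{l\ge1}\frac{(-1)^l}{l!}\int_{(-L,L)^l}
 \Pf\big(K^{(\beta)}(\xi_j,\xi_k)J\big)_{j,k=1}^l\,d\xi .
\]
\end{corollary}

Earlier proofs of such kernel estimates start from a theorem of Widom \cite{W}, by which $S-K_N$ has bounded rank and is expressed through the inverse of a matrix of size
\[
 n\equiv2m-1.
\]
The difficulty is to bound this inverse. In \cite{DG} the numbers $(\eps\phi_{N+j},\phi_{N+k})$ are evaluated by integrating the asymptotics of \cite{DKMVZ} twice over the whole line, including the Airy regions. The determinant of the limiting matrix is then shown to be nonzero by computer-assisted estimates. Costin, Deift and Gioev \cite{CDG} shortened the second step considerably, though a numerical check remains; see also \cite{DGKV} and the book \cite{DGbook}. Kriecherbauer and Shcherbina \cite{KS}, and Shcherbina \cite{Sh2} for several cuts, treat varying weights $e^{-NV}$. They use Stojanovic's expression \cite{St} for the determinant in terms of three partition functions, whose logarithms they compute up to $O(1)$ from loop equations. Methods that apply to all $\beta>0$, such as \cite{BEY,BFG}, concern local statistics integrated against test functions rather than the kernels \eqref{K14}.

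The closest predecessor of our argument is Shcherbina's paper \cite{Sh1}, which proves bulk universality, without a rate, for $\beta=1$ and varying weights with an even analytic one-cut potential. Two ideas used below appear there. One is that the limit of the differentiation matrix is the product of a positive Toeplitz matrix and a two-diagonal skew symmetric one. The other is that this leaves a single uncontrolled direction, which can be excluded by skew symmetry and parity. In \cite{Sh1} these ideas are applied after the matrix of $\eps$ has been found asymptotically, up to one constant, from a refined expansion of the recurrence coefficients.

What we add is an a priori estimate, Theorem~\ref{stab}, that involves only the banded matrix of differentiation. Measure the index $k$ from the cut between $N-1$ and $N$, upwards if $\beta=1$ and downwards if $\beta=4$. Then $S-K_N$ is determined in both cases by a banded system on a half-line. We study this system in an exponentially decaying weight, where the leading order of $a_k$ and $b_k$ suffices. Positivity bounds the solution by the data and one additional number, and one integration by parts against a null vector gives that number exactly. The entries of the matrix of $\eps$ are never computed. Two elementary identities, \eqref{mean} and \eqref{virial}, replace the integration through the edges of the spectrum.

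Section~\ref{sec2} states the result that we import from \cite{DKMVZ} and three auxiliary estimates. Section~\ref{sec3} deduces Theorem~\ref{main} and Corollary~\ref{cor} from them. The a priori estimate is proved in Section~\ref{sec4}, and the other two estimates in Section~\ref{sec5}. No result of \cite{DG} or \cite{W} is assumed.

\medskip
\noindent\textbf{Notational remark:} $N$ is always even and sufficiently large. The constants $C,c>0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $V,\delta,L$ (and on $l$ in Corollary~\ref{cor}). The norm $\|\cdot\|$ without a subscript is that of $L^2(\R)$.

\section{Auxiliary results}\label{sec2}

We need the following facts about orthogonal polynomials. In them $c_N,d_N$ are the Mhaskar--Rakhmanov--Saff numbers and $\psi_N$ is the equilibrium density of mass $N$.

\begin{theorem}[\cite{DKMVZ}]\label{OP}
For all large $N$, even or odd, there are real numbers $c_N,d_N$ and real polynomials $h_N$ of degree $2m-2$ with the following properties.

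\textup{(i)} $c_N\sim c_*N^{1/(2m)}$, $d_N=O(1)$, $b_N\sim c_N/2$ and $a_N=O(1)$.

\textup{(ii)} The coefficients of $h_N$ are bounded in $N$, and $h_N\ge c$ on $[-1,1]$.

\textup{(iii)} For $z=z(x)\equiv(x-d_N)/c_N\in(-1,1)$ put
\[
 \psi_N(x)\equiv\frac N{2\pi c_N}\sqrt{1-z^2}\,h_N(z),\qquad
 \theta_N(x)\equiv\pi\int_x^{d_N+c_N}\psi_N(t)\,dt.
\]
Then
\begin{equation}\label{PR}
 \sqrt{2\pi b_{N-1}}\begin{pmatrix}\phi_N(x)\\-i\phi_{N-1}(x)\end{pmatrix}
 =A_N(z)\begin{pmatrix}e^{i\theta_N(x)}\\e^{-i\theta_N(x)}\end{pmatrix},
\end{equation}
where $A_N$ is a smooth $2\times2$ matrix function with $\det A_N=1$, and $A_N,A_N',A_N''$ are bounded uniformly in $N$ on compact subsets of $(-1,1)$.
\end{theorem}

\begin{remark}
For (i) and (ii) see \cite[Section~2 and Proposition~5.3]{DKMVZ}. Part (iii) is the matrix form of the bulk asymptotics. Let $\mathsf S_+$ be the upper boundary value on $(-1,1)$ of the Riemann--Hilbert solution after the lens has been opened \cite[(4.22)]{DKMVZ}. It has determinant $1$, and by \cite[Section~7]{DKMVZ} it converges locally uniformly with all derivatives. Its definition and the Euler--Lagrange equation give
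\[
 \big(\tau^{-1}\phi_N,\ -2\pi ib_{N-1}\tau\phi_{N-1}\big)^T
 =\mathsf S_+\,(e^{i\theta_N},e^{-i\theta_N})^T,
 \qquad\tau\equiv\gamma_Nc_N^Ne^{Nl_N/2},
\]
where $l_N$ is the Lagrange multiplier. The asymptotics of $\gamma_N$ in \cite[Section~2]{DKMVZ} says that $\pi c_N\tau^2\to1$. Thus $A_N=\diag(\nu,\nu^{-1})\mathsf S_+$ with $\nu=\tau\sqrt{2\pi b_{N-1}}\to1$. The same properties of $\mathsf S_+$ are among the inputs of \cite{DG}.
\end{remark}

The scale of the problem is
\[
 \sigma=\sigma_N\equiv m\kappa\,(c_N/2)^n\asymp N^{1-1/(2m)}\asymp N/c_N.
\]
If $x\in I_\delta$ and $|k-N|\le n$, then $(x-d_k)/c_k$ stays in a fixed compact subset of $(-1,1)$. Hence
\begin{equation}\label{psi}
 \psi_k\asymp\sigma,\qquad \psi_k'=O(\sigma/c_N)\qquad\text{on }I_\delta,\quad |k-N|\le n.
\end{equation}

Let $\cH_k\equiv\Span(\phi_0,\dots,\phi_{k-1})$, $\cH\equiv\bigcup_k\cH_k$ and $\cF\equiv\eps\cH$. A function $u\in\cF$ is bounded, though in general not square integrable, and satisfies $u'\in\cH$ and $u=\eps u'$. In particular $u'=0$ implies $u=0$. We have $\cH\subset\cF$, because $f'\in\cH$ and $f=\eps f'$ for $f\in\cH$. Since $\eps$ is skew symmetric,
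\begin{equation}\label{parts}
 (u',w)=-(u,w'),\qquad u,w\in\cF.
\end{equation}
To treat the two ensembles together, define a sign $s$ and functions $e_j$, $j\in\Z$, by
\[
 s\equiv1,\quad e_j\equiv\phi_{N+j}\quad(\beta=1);\qquad
 s\equiv-1,\quad e_j\equiv\phi_{N-1-j}\quad(\beta=4),
\]
and write $u[j]\equiv(u,e_j)$. Call $u\in\cF$ \emph{admissible} if
\[
 u[j]=0\ \text{ for }j<0,\qquad u'[i]=0\ \text{ for }i\ge n.
\]
The first condition means $u\perp\cH_N$ when $\beta=1$. When $\beta=4$ it holds for all $u\in\cH_N$. Our central estimate is the following.

\begin{theorem}\label{stab}
For large even $N$, every admissible $u$ satisfies
\begin{equation}\label{stabeq}
 \|u'\|+\sigma\max_{0\le j\le n}|u[j]|\le C\max_{0\le i<n}|u'[i]|.
\end{equation}
\end{theorem}

A null vector of $M$, viewed as a function $f\in\cH_N$, gives an admissible $u$ for which the right side vanishes: take $u=\eps f$ if $\beta=1$ and $u=f$ if $\beta=4$. So \eqref{stabeq} is a quantitative form of the invertibility of $M$. It leads to a comparison of $S$ with $K_N$.

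\begin{theorem}\label{corr}
Uniformly for $x,y\in I_\delta$,
\[
 (S-K_N)(x,y)=O(\sigma\omega_N),\qquad
 \partial_y(S-K_N)(x,y)=O(\sigma^2/N).
\]
\end{theorem}

The last estimate is the usual $\beta=2$ computation (cf.\ \cite{D}), with one derivative.

\begin{proposition}\label{sine}
Let $\Psi=\Psi(x,y)\equiv\int_0^1\psi_N(y+t(x-y))\,dt$. Uniformly for $x,y\in I_\delta$,
\[
 K_N(x,y)=\Psi\,K_\infty\big((x-y)\Psi\big)+Q(x,y),
\]
where $Q=O(\sigma/N)$ and $\partial_yQ=O(\sigma^2/N)$.
\end{proposition}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{sec3}

\subsection{Proof of Theorem \ref{main}}
We apply Theorem~\ref{corr}, Proposition~\ref{sine} and \eqref{psi} on $I_{\delta/2}$. For $r\in I_\delta$ they give
\[
 q\equiv S(r,r)=\psi_N(r)\,(1+O(\omega_N))\asymp\sigma.
\]
Let $|\xi|,|\eta|\le2L$. The points $x=r+\xi/q$ and $y=r+\eta/q$ lie in $I_{\delta/2}$. Since $\sigma c_N\asymp N$, \eqref{psi} shows that $g\equiv\Psi(x,y)/q$ satisfies $g=1+O(\omega_N)$ and $\partial_\eta g=O(1/N)$. The function $F(\xi,\eta)\equiv S(x,y)/q$ differs from $gK_\infty(g\cdot(\xi-\eta))$ by a term which, together with its $\eta$-derivative, is $O(\omega_N)$. As $K_\infty$ is smooth,
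\begin{equation}\label{F}
 \partial_\eta^{\,a}\big(F(\xi,\eta)-K_\infty(\xi-\eta)\big)=O(\omega_N),\qquad a=0,1.
\end{equation}

For the $21$ entry we use an observation from \cite{DG}. By \eqref{S} and the skew symmetry of $\mu$, the kernel $\eps S$ is skew symmetric and so vanishes on the diagonal. Its $x$-derivative is $S$, whence
\[
 (\eps S)(x,y)=\int_y^xS(t,y)\,dt.
\]
Put $F_1\equiv F$ and $F_4(\xi,\eta)\equiv F(2\xi,2\eta)$. Since $\lambda_{N,1}^2=q$ and $\lambda_{N,4}^2=q/2$, the left sides of \eqref{univ} are exactly
\[
 \begin{pmatrix}F_\beta(\xi,\eta)&-\partial_\eta F_\beta(\xi,\eta)\\[1mm]
 \int_\eta^\xi F_\beta(t,\eta)\,dt-\frac12\mathbf 1_{\beta=1}\sgn(\xi-\eta)&F_\beta(\eta,\xi)\end{pmatrix}.
\]
The theorem now follows from \eqref{F}. \qed

\subsection{Proof of Corollary \ref{cor}}
The first statement follows from \eqref{pf} and \eqref{univ}. By inclusion--exclusion, the gap probability is the series in the corollary with $K^{(\beta)}$ replaced by the left side of \eqref{univ}. The entries of that kernel are bounded uniformly in $N$. Hadamard's inequality therefore bounds the $l$th term by $C^ll^{l/2}/l!$, and we may pass to the limit term by term. \qed

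\section{The differentiation matrix, and proof of Theorem \ref{stab}}\label{sec4}

\subsection{The Toeplitz limit}
Put
\[
 t_l\equiv\sgn(l)\binom n{(n-|l|)/2}\quad\text{for odd }l\text{ with }|l|\le n,
 \qquad t_l\equiv0\quad\text{otherwise}.
\]
We first repeat a short computation from \cite{DG}, where its first step is attributed to Borodin. The matrix $((\phi_k,\phi_l'))$ is skew symmetric, and for $l>0$ orthogonality gives
\[
 (\phi_k,\phi_{k+l}')=-(\phi_k',\phi_{k+l})=\tfrac12(V'\phi_k,\phi_{k+l}).
\]
This vanishes for $l>n$. By Theorem~\ref{OP}(i), as $k\to\infty$ the coefficients in \eqref{rec} with index $k+O(1)$ are $\frac12c_k(1+o(1))$ off the diagonal and $o(c_k)$ on it. We apply \eqref{rec} $n$ times and count paths. The lower order terms of $V'$ contribute $o(c_k^n)$, so
\begin{equation}\label{Dlim}
 (\phi_k,\phi_{k+l}')=\sigma_k\,(t_l+o(1)),\qquad k\to\infty,\quad|l|\le n.
\end{equation}
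In particular $|(\phi_k,\phi_l')|\le C(k+1)^{1-1/(2m)}$ for all $k,l\ge0$. Define $D_{ij}\equiv-s\sigma^{-1}(e_i,e_j')$. For both values of $\beta$ we obtain, as $N\to\infty$,
\begin{equation}\label{D}
\begin{gathered}
 D_{ij}=0\ \text{ for }|i-j|>n,\qquad |D_{ij}|\le C(1+|j|),\\
 \zeta_N\equiv\max_{0\le j\le\sqrt N}\ \max_i|D_{ij}-t_{i-j}|\to0.
\end{gathered}
\end{equation}
For $u\in\cF$, \eqref{parts} gives $u'[i]=-(u,e_i')$. Expanding $e_i'$ as a finite sum of the $e_j$, we find
\begin{equation}\label{sys}
 u'[i]=-s\sigma\sum_jD_{ij}\,u[j].
\end{equation}

\subsection{Positivity}
For a real sequence $Y=(Y_i)$ and $0<\rho<1$ let
\[
 |Y|_\rho^2\equiv\sum_{i\ge-1}\rho^{2i}Y_i^2 .
\]
The inclusion of the index $i=-1$ is essential in the next lemma.

\begin{lemma}\label{pos}
There is $\rho=\rho(m)\in(0,1)$ with the following property. If $X_j=0$ for $j<0$, $|X|_\rho<\infty$, and $(TX)_i\equiv\sum_jt_{i-j}X_j$, then
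\[
 |TX|_\rho\ge\tfrac12(1-\rho^2)\,|X|_\rho.
\]
\end{lemma}

\begin{proof}
We have $\sum_{p=1}^k(z^{2p-1}-z^{1-2p})=(z^k-z^{-k})^2/(z-z^{-1})$. Summation by parts therefore gives $\sum_lt_lz^l=(z-z^{-1})P(z)$ with
\[
 P(z)\equiv\sum_{k=1}^m(t_{2k-1}-t_{2k+1})\Big(\frac{z^k-z^{-k}}{z-z^{-1}}\Big)^2 .
\]
The integers $t_1>t_3>\dots>t_{2m+1}=0$ decrease strictly. So on $|z|=1$ the Laurent polynomial $P$ is a positive combination of Fej\'er kernels, and $P\ge t_1-t_3\ge1$ there. Choose $\rho<1$ so close to $1$ that $\re P\ge\frac12$ on $|z|=\rho$.

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2$ on the circle $|z|=\rho$ with normalized arc length. Put $X(z)\equiv\sum_jX_jz^j$ and $W(z)\equiv(1-z^2)X(z)$. Then
\[
 PW=-\sum_i(TX)_i\,z^{i+1}.
\]
Since $W$ contains no negative powers of $z$, only the terms with $i\ge-1$ contribute to $\langle PW,W\rangle$. Hence
\[
 \tfrac12\langle W,W\rangle\le\re\langle PW,W\rangle\le|TX|_\rho\,\langle W,W\rangle^{1/2}.
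\]
Finally, $\langle W,W\rangle^{1/2}\ge(1-\rho^2)|X|_\rho$, because $|1-z^2|\ge1-\rho^2$ on the circle.
\end{proof}

We fix this $\rho$. The next lemma is \eqref{stabeq} with the one extra index $i=-1$ on the right.

\begin{lemma}\label{weak}
For large $N$, every admissible $u$ satisfies
\begin{equation}\label{loc}
 u'\in\Span(e_{-n},\dots,e_{n-1})=\Span(\phi_{N-n},\dots,\phi_{N+n-1}),\qquad
 \|u\|_\infty\le C\sqrt N\,\|u'\|,
\end{equation}
and
\begin{equation}\label{weakeq}
 \|u'\|+\sigma\max_{0\le j\le n}|u[j]|\le C\max_{-1\le i<n}|u'[i]|.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_j\equiv u[j]$. By \eqref{D}, \eqref{sys} and admissibility, $u'[i]=0$ unless $-n\le i<n$. This is the first part of \eqref{loc}, and it also gives
\begin{equation}\label{uprime}
 \|u'\|\le C\sigma\max_{0\le j<2n}|X_j|\le C\sigma|X|_\rho.
\end{equation}

Next we bound $X_j$ crudely. For $f\in\cH_k$, the Cauchy--Schwarz inequality, \eqref{rec} and Theorem~\ref{OP}(i) give
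\[
 \|f\|_{L^1}\le\sqrt\pi\,\big(\|f\|^2+\|xf\|^2\big)^{1/2}\le C\sqrt k\,\|f\|.
\]
As $u=\eps u'$, this proves the second part of \eqref{loc}. It also shows that
\[
 |X_j|\le\|u\|_\infty\|e_j\|_{L^1}\le C(N+j)\|u'\|,\qquad j\ge0.
\]
Thus $|X|_\rho<\infty$. Using \eqref{uprime} and $\sigma\le CN$, we get
\begin{equation}\label{tail}
 |X_j|\le Cj^4|X|_\rho\qquad\text{for }j>\sqrt N.
\end{equation}

The matrix $D-T$ is banded. We split $X$ into its parts with $j\le\sqrt N$ and $j>\sqrt N$, and use \eqref{D} and \eqref{tail}:
\[
 |(D-T)X|_\rho\le C\Big(\zeta_N+\sum_{j>\sqrt N}j^5\rho^j\Big)|X|_\rho .
\]
The factor in parentheses does not depend on $u$ and tends to zero. For large $N$, Lemma~\ref{pos} and \eqref{sys} therefore give
\[
 \sigma|X|_\rho\le C\sigma|DX|_\rho\le C\max_{-1\le i<n}|u'[i]| .
\]
Together with \eqref{uprime} this proves \eqref{weakeq}.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}
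It remains to remove $u'[-1]$ from \eqref{weakeq}. Here we use that $N$ is even. We claim that there is a nonzero $w\in\cF$ with
\begin{equation}\label{w}
 w[j]=0\ \text{ for }j<-1,\qquad w'[i]=0\ \text{ for }i\ge-1.
\end{equation}
Indeed, a skew symmetric form on a space of odd dimension has a nonzero null vector. For $\beta=4$ apply this to the form $(f,g')$ on $\cH_{N+1}$. We get $w\in\cH_{N+1}$ with $w'\perp\cH_{N+1}$, and \eqref{w} holds. For $\beta=1$ apply it to the form $(f,\eps g)$ on $\cH_{N-1}$. We get $g\in\cH_{N-1}$ with $\eps g\perp\cH_{N-1}$, and \eqref{w} holds for $w=\eps g$.

Consider $\tilde w\equiv w-w[-1]\,e_{-1}$. We have $\tilde w[j]=0$ for $j<0$, and $\tilde w'[i]=-w[-1]\,(e_i,e_{-1}')$ for $i\ge-1$. By \eqref{D} the last quantity vanishes for $i\ge n$ and is at most $C\sigma|w[-1]|$ in absolute value. So $\tilde w$ is admissible, and Lemma~\ref{weak} gives
\[
 \|\tilde w'\|+\sigma\max_{0\le j\le n}|w[j]|\le C\sigma\,|w[-1]|.
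\]
If $w[-1]$ were zero, then $w'=\tilde w'=0$ and so $w=0$. We may therefore normalize $w[-1]=1$, and then $|w[j]|\le C$ for $0\le j\le n$.

Now let $u$ be admissible. The function $w'\in\cH$ is a finite combination of the $e_i$ with $i<-1$, so $(u,w')=0$. By \eqref{parts}, \eqref{loc} and \eqref{w},
\[
 0=(u',w)=u'[-1]+\sum_{i=0}^{n-1}u'[i]\,w[i].
\]
Hence $|u'[-1]|\le C\max_{0\le i<n}|u'[i]|$, and \eqref{weakeq} becomes \eqref{stabeq}. \qed

\begin{remark}
The null vectors above are $e^{-V/2}$ times the usual skew orthogonal polynomials of degree $N$ ($\beta=4$) and $N-2$ ($\beta=1$). Only their existence was needed as input.
\end{remark}

\section{Proofs of Theorem \ref{corr} and Proposition \ref{sine}}\label{sec5}

\subsection{The correction term}
The following lemma is a version of Widom's finite rank formula \cite{W}, with bounds in place of explicit coefficients.

\begin{lemma}\label{rank}
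There are admissible $v_{-n},\dots,v_{-1}$, lying in $\cH_N$ if $\beta=4$, such that
\begin{equation}\label{widom}
 S(x,y)=K_N(x,y)-s\sum_{j=-n}^{-1}e_j(x)\,v_j(y)
\end{equation}
and
\begin{equation}\label{vbound}
 \|v_j'\|\le C\sigma,\qquad \max_{0\le i\le n}|v_j[i]|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=1$. For $0\le k<N$ put $f_k\equiv\sum_{l<N}\mu_{lk}\phi_l$ and $u_k\equiv\phi_k-\eps f_k\in\cF$. As $\mu$ is skew symmetric, \eqref{S} reads
\[
 S(x,y)=\sum_{k<N}\phi_k(x)(\eps f_k)(y)=K_N(x,y)-\sum_{k<N}\phi_k(x)u_k(y).
\]
For $0\le p<N$ we have $(\phi_p,\eps f_k)=(M\mu)_{pk}=\delta_{pk}$, so $u_k\perp\cH_N$. Also $u_k'-\phi_k'=-f_k\in\cH_N$.

Let $\beta=4$. For $k\ge N$ put $u_k\equiv\sum_{i,l<N}(\phi_k,\phi_i')\,\mu_{il}\,\phi_l\in\cH_N$. Inserting the finite sum $\phi_i'=\sum_k(\phi_k,\phi_i')\phi_k$ in \eqref{S} and using $M\mu=I$, we get
\[
 S(x,y)=K_N(x,y)+\sum_{k\ge N}\phi_k(x)u_k(y).
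\]
For $0\le p<N$, the relation $\mu M=I$ gives $(u_k,\phi_p')=(\phi_k,\phi_p')$. Thus $u_k'-\phi_k'\perp\cH_N$.

In either case write $v_j\equiv u_k$ when $e_j=\phi_k$. The indices $j$ that occur are negative, and we have shown that $S-K_N=-s\sum_je_j(x)v_j(y)$ with
\[
 v_j[i]=0\ \text{ for }i<0,\qquad v_j'[i]=(e_i,e_j')\ \text{ for }i\ge0.
\]
By \eqref{D}, each $v_j$ is admissible. The right side of \eqref{stabeq} for $u=v_j$ is zero if $j<-n$, and is $O(\sigma)$ if $-n\le j<0$. Theorem~\ref{stab} gives $v_j=0$ in the first case and \eqref{vbound} in the second.
\end{proof}

\subsection{Proof of Theorem \ref{corr}}
Let $|k-N|\le n$. By \eqref{PR} and \eqref{psi}, on $I_\delta$ the function $\phi_k$ is a sum of two terms $\alpha e^{\pm i\theta_k}$, where
\[
 \alpha=O(c_N^{-1/2}),\quad\alpha'=O(c_N^{-3/2}),\quad
 |\theta_k'|\asymp\sigma,\quad\theta_k''=O(\sigma/c_N).
\]
The interval $I_\delta$ has length $\asymp c_N$. So $\alpha/\theta_k'$ and its total variation on $I_\delta$ are both $O(c_N^{-1/2}\sigma^{-1})$, and one integration by parts yields the second of the bounds
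\[
 |\phi_k(x)|\le Cc_N^{-1/2},\qquad
 \Big|\int_x^y\phi_k(t)\,dt\Big|\le Cc_N^{-1/2}\sigma^{-1},\qquad x,y\in I_\delta.
\]
Let $v$ be one of the functions $v_j$ of Lemma~\ref{rank}. By \eqref{loc} and \eqref{vbound}, $v'$ is a combination of these $\phi_k$ with coefficients $O(\sigma)$. Hence
\begin{equation}\label{osc}
 |v'(y)|\le C\sigma c_N^{-1/2},\qquad |v(x)-v(y)|\le Cc_N^{-1/2},\qquad x,y\in I_\delta.
\end{equation}
The first bound and \eqref{widom} give $\partial_y(S-K_N)=O(\sigma/c_N)=O(\sigma^2/N)$. The second says that $v$ is nearly constant on $I_\delta$, so it remains to bound $v$ at one point of $I_\delta$.

\emph{The case $\beta=1$.} Here $v$ is orthogonal to $\phi_0=\gamma_0e^{-V/2}$, a positive function that does not depend on $N$. Thus
\begin{equation}\label{mean}
 v(0)\int_\R\phi_0(x)\,dx=\int_\R\big(v(0)-v(x)\big)\phi_0(x)\,dx.
\end{equation}
The part of the right side over $I_\delta$ is $O(c_N^{-1/2})$ by \eqref{osc}. The rest is exponentially small, since $\|v\|_\infty\le CN^{3/2}$ by \eqref{loc} and \eqref{vbound}, while $\int_{\R\setminus I_\delta}\phi_0=O(e^{-cN})$. Therefore $v=O(c_N^{-1/2})$ on $I_\delta$, and \eqref{widom} gives $S-K_N=O(1/c_N)=O(\sigma/N)$.

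\emph{The case $\beta=4$.} Here $v\in\cH_N$ decays rapidly, so $\int_\R(xv^2)'\,dx=0$. By \eqref{loc} this reads
\begin{equation}\label{virial}
 \|v\|^2=-2(xv,v')=-2\sum_{i=-n}^{n-1}(v,xe_i)\,v'[i].
\end{equation}
By \eqref{rec}, $xe_i$ is a combination of $e_{i-1},e_i,e_{i+1}$ with coefficients $O(c_N)$. So \eqref{vbound} gives $\|v\|^2\le Cc_N\sigma\le CN$. It follows that $|v|\le C(N/c_N)^{1/2}$ at some point of $I_\delta$, and then on all of $I_\delta$ by \eqref{osc}. Now \eqref{widom} gives $S-K_N=O(N^{1/2}/c_N)=O(\sigma N^{-1/2})$. \qed

\subsection{Proof of Proposition \ref{sine}}
Write $E(x)\equiv(e^{i\theta_N(x)},e^{-i\theta_N(x)})^T$ and $B(x)\equiv A_N(z(x))$, and let $[\,\cdot\,,\cdot\,]$ denote the matrix with two given columns. By \eqref{CD} and \eqref{PR},
\[
 K_N(x,y)=\frac{\det[B(y)E(y),\,B(x)E(x)]}{2\pi i\,(x-y)}.
\]
Substitute $B(x)=B(y)+(x-y)G(x,y)$, where $G(x,y)\equiv\int_0^1B'(y+t(x-y))\,dt$. Since $\det B(y)=1$,
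\[
 K_N(x,y)=\frac{\sin(\theta_N(y)-\theta_N(x))}{\pi(x-y)}
 +\frac1{2\pi i}\det[B(y)E(y),\,G(x,y)E(x)],
\]
and this extends to $x=y$ by continuity. As $\theta_N(y)-\theta_N(x)=\pi(x-y)\Psi$, the first term is $\Psi K_\infty((x-y)\Psi)$, and the second is $Q$. On $I_\delta$ we have
\[
 B,E=O(1),\qquad B',G=O(c_N^{-1}),\qquad\partial_yG=O(c_N^{-2}),\qquad E'=O(\sigma).
\]
Hence $Q=O(1/c_N)=O(\sigma/N)$ and $\partial_yQ=O(\sigma/c_N)=O(\sigma^2/N)$. \qed

\begin{thebibliography}{DKMVZ}

\bibitem[BFG]{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet, Transport maps for $\beta$-matrix models and universality, \emph{Comm. Math. Phys.} \textbf{338} (2015), 589--619.

\bibitem[BEY]{BEY} P.~Bourgade, L.~Erd\H os and H.-T.~Yau, Universality of general $\beta$-ensembles, \emph{Duke Math. J.} \textbf{163} (2014), 1127--1190.

\bibitem[CDG]{CDG} O.~Costin, P.~Deift and D.~Gioev, On the proof of universality for orthogonal and symplectic ensembles in random matrix theory, \emph{J. Stat. Phys.} \textbf{129} (2007), 937--948; arXiv:math-ph/0610063.

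\bibitem[D]{D} P.~Deift, \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach}, Courant Lecture Notes in Mathematics 3, 1999.

\bibitem[DG1]{DG} P.~Deift and D.~Gioev, Universality in random matrix theory for orthogonal and symplectic ensembles, arXiv:math-ph/0411075; \emph{Int. Math. Res. Pap.} (2007).

\bibitem[DG2]{DGbook} P.~Deift and D.~Gioev, \emph{Random Matrix Theory: Invariant Ensembles and Universality}, Courant Lecture Notes in Mathematics 18, 2009.

\bibitem[DGKV]{DGKV} P.~Deift, D.~Gioev, T.~Kriecherbauer and M.~Vanlessen, Universality for orthogonal and symplectic Laguerre-type ensembles, \emph{J. Stat. Phys.} \textbf{129} (2007), 949--1053; arXiv:math-ph/0612007.

\bibitem[DKMVZ]{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~T.-R.~McLaughlin, S.~Venakides and X.~Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, \emph{Comm. Pure Appl. Math.} \textbf{52} (1999), 1491--1552.

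\bibitem[KS]{KS} T.~Kriecherbauer and M.~Shcherbina, Fluctuations of eigenvalues of matrix models and their applications, arXiv:1003.6121.

\bibitem[M]{M} M.~L.~Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem[Sh1]{Sh1} M.~Shcherbina, On universality for orthogonal ensembles of random matrices, \emph{Comm. Math. Phys.} \textbf{285} (2009), 957--974; arXiv:math-ph/0701046.

\bibitem[Sh2]{Sh2} M.~Shcherbina, Orthogonal and symplectic matrix models: universality and other properties, \emph{Comm. Math. Phys.} \textbf{307} (2011), 761--790; arXiv:1004.2765.

\bibitem[St]{St} A.~Stojanovic, Universality in orthogonal and symplectic invariant matrix models with quartic potential, \emph{Math. Phys. Anal. Geom.} \textbf{3} (2000), 339--373; errata, \textbf{7} (2004), 347--349.

\bibitem[TW]{TW} C.~A.~Tracy and H.~Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, \emph{J. Stat. Phys.} \textbf{92} (1998), 809--835.

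\bibitem[W]{W} H.~Widom, On the relation between orthogonal, symplectic and unitary matrix ensembles, \emph{J. Stat. Phys.} \textbf{94} (1999), 347--363.

\end{thebibliography}
\end{document}
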